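# Exact insulators and phase separation induced by dipolar correlated tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chain of dipolar bosons, density-assisted tunneling can cancel single-particle tunneling. Simulations at low filling show that an insulator then separates a normal superfluid from a staggered one. We treat this interference rigorously, in the thermodynamic limit and without a cutoff on the occupation. For vanishing pair tunneling we find the exact ground states on the cancellation line, in explicit parameter ranges at every integer filling, and we bound their charge gap. We then prove that at large filling the insulator can be replaced by a first-order transition. The density jumps across the value at which tunneling cancels, and the gas separates into a fluid with momenta near $0$ and a denser fluid with momenta near $\pi$. We obtain the coexisting densities to leading order, and the sharp large-filling boundary $4T^2=U(V-U/2)$ of the insulator.

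## I. Introduction

For ultracold bosons in an optical lattice, tunneling favors superfluidity and repulsion favors an insulator [1]. Dipolar gases blur this division, because their interactions also move particles between sites. The resulting density-assisted tunneling has been observed [2] and is now a standard ingredient of extended Bose-Hubbard models [3]. When it opposes single-particle tunneling it can produce a staggered superfluid (SSF), whose correlations alternate in sign from site to site [4,5].

Kraus, Biedroń, Zakrzewski, and Morigi [6] argued at the mean-field level that the two amplitudes $t$ and $T<0$ cancel at density $\rho$ when $t=(2\rho-1)|T|$. Their density matrix renormalization group calculations at $\rho=2$ found an incompressible region around this line, which disconnects the SSF from the normal superfluid (SF). Gutzwiller calculations give the same picture on the square lattice [7]. Later studies addressed unit filling [8] and nonzero temperature [9].

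These results rest on mean-field theory or on simulations of finite lattices. They leave open whether the insulator continues to separate the two superfluids as the tunneling and the filling grow. The cancellation alone does not decide this, since every density fluctuation restores the hopping. Phase separation has been seen numerically in related models, with correlated hopping [10,11] and without it [12]. We know of no earlier proof of it at the SF-SSF boundary.

In this paper we first show that the interference-induced insulator is exactly solvable at any integer filling. The solution extends to higher dimensions and to the full dipolar density-density tail of the chain. Our main result then concerns the opposite regime, where we prove that the cancellation drives a density jump and phase separation. At large filling and without pair tunneling, this determines the outcome on the cancellation line for all couplings except those on the phase boundaries. In particular, for $V\le U/2$ the insulator of Ref. [6] never survives this limit.

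The exact states are found by minimizing each bond separately, as was done for fermions with bond-charge interaction [13,14]. See Ref. [15] for other exactly solvable boson models. The proof of phase separation uses coherent-state substitution [16] and the IMS localization formula [17]. Classical transitions have previously been transferred to large quantum spins at nonzero temperature by reflection positivity [18]. Our argument instead localizes the interface at an extremum of the cumulative particle number. It requires no gap, no symmetry between the phases, and no sign-free path integral.

Section II introduces the model, and Sec. III identifies the competing states with a mean-field ansatz. Section IV contains the theorems and Sec. V the conclusions. The appendices prove the supporting estimates.

## II. Extended Bose-Hubbard model

### A. Hamiltonian

We study the nearest-neighbor model of Ref. [6],

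$$
\begin{aligned}
H=\sum_j\Big\{&\frac U2n_j(n_j-1)+Vn_jn_{j+1}-t\,(a_j^\dagger a_{j+1}+\mathrm{H.c.})\\
&-T\big[a_j^\dagger(n_j+n_{j+1})a_{j+1}+\mathrm{H.c.}\big]+\frac P2\big(a_{j+1}^{\dagger2}a_j^2+\mathrm{H.c.}\big)\Big\}.
\end{aligned}\tag{1}
$$

Here $a_j$ annihilates a boson at site $j$, and $n_j=a_j^\dagger a_j$. We take $U>0$, $V\ge0$, $t\ge0$, $T<0$, and $P\le0$, which are the signs in the dipolar regime of Ref. [6]. We write

$$
\tau=-T,\qquad b=V-U/2 .
$$

### B. Interference density

We parametrize $t$ by the density $\nu$ at which the two tunneling processes cancel,

$$
t=(2\nu-1)\tau .\tag{2}
$$

The cancellation line is then $\rho=\nu$. On the bond $(j,j+1)$ we define

$$
N=n_j+n_{j+1},\qquad Q=N-2\nu,\qquad Z=n_j-n_{j+1},
$$

$$
X=a_j^\dagger a_{j+1}+\mathrm{H.c.},\qquad Y=-ia_j^\dagger a_{j+1}+\mathrm{H.c.},
$$

and we attach the index $j$ only when needed. The operators $X,Y,Z$ are twice the components of a spin $N/2$. They commute with $N$ and satisfy $|X|\le N$ and $X^2+Y^2+Z^2=N(N+2)$.

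The square bracket in Eq. (1) equals $(N-1)X$. Hence $H=\sum_jh_j$, with

$$
h=\frac U4N(N-1)+b\,n_jn_{j+1}+\tau QX+\frac P4(X^2-Y^2).\tag{3}
$$

One-particle hopping vanishes identically on a bond that holds $2\nu$ bosons. It has opposite signs above and below this occupation.

## III. Mean-field analysis

Coherent states identify the competing phases. They also supply variational bounds that we use later.

### A. Collapse

Let $P=0$. Fill a block with coherent states of alternating amplitudes $z_1>0$ and $-z_2<0$, and set $y=2z_1z_2/(z_1^2+z_2^2)\in(0,1]$. The quartic part of the energy per bond is

$$
\tfrac14(z_1^2+z_2^2)^2\,(U+by^2-4\tau y).
$$

If this is negative, a sufficiently long block has a negative energy quadratic in its particle number. Spacing such blocks so that the mean density is fixed sends the energy per site to $-\infty$.

The choice $y=1$ proves collapse for $4\tau>U/2+V$. For $V\ge3U/2$, the choice $y=\sqrt{U/b}$ proves it for $4\tau^2>Ub$.

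### B. Two competing fluids

Let $w=U/2+V+P$, and consider the region

$$
4\tau<w<2U,\qquad 4\tau^2>U(w-U).\tag{4}
$$

For $V\le U/2$ these conditions reduce to $4\tau<w$. Define

$$
\alpha=\frac{\sqrt{w+4\tau}+\sqrt{w-4\tau}}4,\qquad
\beta=\frac{\sqrt{w+4\tau}-\sqrt{w-4\tau}}4,
$$

so that $2\alpha\beta=\tau$ and $\alpha^2+\beta^2=w/4$. Inserting $4n_jn_{j+1}=X^2+Y^2-2N$ in Eq. (3) gives the exact identity

$$
h=g+\frac{\mu_0}2N-4\alpha^2\nu^2,\qquad g=R^2+c_ZZ^2+c_YY^2,\tag{5}
$$

where

$$
R=\alpha Q+\beta X,\quad c_Z=\frac U4-\alpha^2,\quad c_Y=\beta^2-\frac P2,\quad \mu_0=8\alpha^2\nu-4c_Z-V .
$$

Both $c_Y$ and $c_Z$ are positive in the region (4), since $8\alpha^2=w+\sqrt{w^2-16\tau^2}<2U$.

For classical fields, $g$ vanishes when $X=\pm N$ and $R=0$. These are a uniform and a staggered field, with densities

$$
\rho_0=\frac{\alpha\nu}{\alpha+\beta}<\nu<\rho_\pi=\frac{\alpha\nu}{\alpha-\beta}.\tag{6}
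$$

The product of coherent states with amplitudes $\sqrt\rho\,e^{i\sigma j}$, where $\sigma=0,\pi$, occupies only the even or only the odd mode of each bond. It gives

$$
\langle g\rangle=R_\sigma^2+2\rho\big[(\alpha\pm\beta)^2+c_Y+c_Z\big],\qquad R_\sigma=2(\alpha\pm\beta)(\rho-\rho_\sigma),\tag{7}
$$

with the upper sign for $\sigma=0$.

The mean-field energy thus has two wells, and the cancellation density lies between them. This does not yet imply a transition, because quantum fluctuations could mix the wells by creating interfaces. We exclude this in Sec. IV C.

## IV. Ground-state phase diagram

### A. Observables

On a ring of even length $L\ge4$, let $E_L(M)$ be the lowest energy with $M$ bosons. The charge gap is $E_L(M+1)+E_L(M-1)-2E_L(M)$. As in Ref. [6], MI$[n]$ is the Mott state with $n$ bosons on every site. CDW$[n,n']$ is the Fock state with alternating occupations $n$ and $n'$.

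On the infinite chain we consider translation-invariant states with finite $\langle n_j^2\rangle$. A ground state at density $\rho$ minimizes $\langle h\rangle$ subject to $\langle n_j\rangle=\rho$. The minimal energy $\varepsilon(\rho)$ is convex, because states can be mixed. We detect phase separation through the density of a block of $\ell$ sites,

$$
\bar n_\ell=\frac1\ell\sum_{j=1}^{\ell}n_j .
$$

We distinguish SF from SSF by the momentum distribution. The ratio $\langle X\rangle/\langle N\rangle$ is the average of $\cos q$ over this distribution. A value near $1$ or $-1$ means that nearly all bosons have momentum near $0$ or $\pi$, respectively. We use the labels in this sense, and do not prove the algebraic decay of correlations at asymptotically large distances.

### B. Exact insulators

**Theorem 1.** *Let $P=0$ and let $\nu$ be a positive integer. Suppose that either*

$$
\gamma\equiv\frac U4-2\nu\tau-\max\Big(0,\tau-\frac V2\Big)>0\tag{8}
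$$

*or*

$$
b>0,\qquad 2\tau<\Big(1-\frac1m\Big)\sqrt{Ub},\qquad m=\Big\lceil\frac{2\nu U}{U+4\tau}\Big\rceil .\tag{9}
$$

*Then the ground space with $\nu L$ bosons is spanned by*

- *MI$[\nu]$, if $V<U/2$;*
- *the $2\nu+1$ states CDW$[n,2\nu-n]$, if $V=U/2$;*
- *CDW$[2\nu,0]$ and CDW$[0,2\nu]$, if $V>U/2$.*

*Moreover, there is a $\mu$ such that, for all $L$ and $M$,*

$$
E_L(M)-E_L(\nu L)\ge\mu(M-\nu L)+2\gamma|M-\nu L| .\tag{10}
$$

*The charge gap is therefore at least $4\gamma$. In case (9), $\gamma$ denotes a positive constant independent of $L$.*

*Proof.* Terms of $h$ linear in $N$ only shift the chemical potential. Up to such terms and a constant, $h$ equals

$$
h'=\begin{cases}\dfrac U4Q^2+b\,n_jn_{j+1}+\tau QX,& b\ge0,\\[2mm]
\dfrac{U+b}4Q^2+\dfrac{|b|}4Z^2+\tau QX,& b<0.\end{cases}
$$

This operator commutes with $Q$. At $Q=0$ it is diagonal and nonnegative, and it vanishes exactly on the bond configurations of the listed states. It remains to bound it for $Q\neq0$.

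Assume (8), and add the linear term $\tau Q$. Put $u=\min(U,U+b)/4$, so that $u\ge U/8>\tau$. For $r=|Q|\ge1$, the bound $|X|\le2\nu+Q$ gives

$$
\tau Q(X+1)\ge-\tau r(2\nu+r-1).
$$

If $r=1$, then $Z$ is odd, so $h'+\tau Q\ge U/4-2\nu\tau\ge\gamma$. If $r\ge2$, then

$$
h'+\tau Q\ge r\big[(u-\tau)r-(2\nu-1)\tau\big]\ge r\big[2u-(2\nu+1)\tau\big]\ge\gamma r .
$$

Now assume (9), which forces $m\ge2$. For $N<m$, the bound $|X|\le N$ gives

$$
h'\ge Q^2\Big[\frac U4-\frac{\tau N}{2\nu-N}\Big].
$$

The bracket is positive by the definition of $m$.

For $N\ge m$, let $S=a_j^2+a_{j+1}^2$. In terms of the modes $c_\pm=(a_j\pm ia_{j+1})/\sqrt2$ we have $S=2c_+c_-$, and thus $S^\dagger S\le N^2$. For real $\lambda$,

$$
0\le(a_ja_{j+1}+\lambda S)^\dagger(a_ja_{j+1}+\lambda S)\le n_jn_{j+1}+\lambda(N-1)X+\lambda^2N^2 .
$$

Choosing $\lambda=\tau Q/[b(N-1)]$ in each sector of fixed $N$ yields

$$
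h'\ge Q^2\Big[\frac U4-\frac{\tau^2}{b(1-1/m)^2}\Big].
$$

This bracket is positive by (9). We let $\gamma$ be the smallest of these finitely many brackets.

In both cases the shifted bond Hamiltonian is at least $\gamma|Q|$, and the listed states span the common kernel of all bonds. Summing over bonds and using $\sum_jQ_j=2(M-\nu L)$ gives Eq. (10). ∎

At $\nu=2$, condition (8) covers $t/U<3/16$ whenever $V\ge2\tau$. Condition (9) covers $t^2<U(V-U/2)$ for $t/U<3/4$. Reference [6] observed the MI-CDW transition at $t/U=0.157$ and $V/U=0.5$. For these values, with $\tau=t/3$ and $P=0$, the transition is an exact crossing of five product states, and the charge gap exceeds $0.16\,U$.

The Mott state cannot persist to large $t/U$. An added particle hops on it with amplitude $\tau(\nu+1)$, and a hole with amplitude $-\tau\nu$. Take a broad particle wave packet at $q=\pi$ and a distant hole wave packet at $q=0$. Their energy relative to MI$[\nu]$ tends to

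$$
U-(4\nu+2)\tau .
$$

Thus, for $V\le U/2$, MI$[\nu]$ is a ground state when $\tau<U/(8\nu+2)$. On long rings it is not a ground state when $\tau>U/(4\nu+2)$. It is therefore lost before $t/U$ reaches $1/2$, at every filling.

### C. Phase separation

From now on, $c$ and $C$ denote positive constants that depend only on $U,V,\tau,P$ and may change from line to line. We define the distance to the nearer well,

$$
d(x)=\min(|x-\rho_0|,|x-\rho_\pi|).
$$

Note that $\rho_\pi-\rho_0$ is proportional to $\nu$.

**Theorem 2.** *Fix $U,V,\tau,P$ in the region (4). For every sufficiently large real $\nu$ there are densities $\rho_-<\nu<\rho_+$, with*

$$
|\rho_--\rho_0|\le C\sqrt\nu,\qquad|\rho_+-\rho_\pi|\le C\sqrt\nu,
$$

*such that the following statements hold.*

*(a) The energy $\varepsilon(\rho)$ is linear on $[\rho_-,\rho_+]$. The density jumps from $\rho_-$ to $\rho_+$ at a single chemical potential.*

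*(b) Every ground state with $\rho\in[\rho_-,\rho_+]$ satisfies*

$$
\langle d(\bar n_\ell)^2\rangle\le C\nu\qquad\text{for all }\ell\ge2 .\tag{11}
$$

*(c) Every ground state with $0<\rho\le\rho_-$ has $\langle X\rangle/\langle N\rangle\ge1-C/\sqrt\rho$. Every ground state with $\rho\ge\rho_+$ has $\langle X\rangle/\langle N\rangle\le-1+C/\sqrt\rho$.*

The filling is large but finite, and the chain is infinite. The proof rests on the fact that an intermediate block density costs an energy of order $\nu^2$, whereas cutting the chain gains at most an energy of order $\nu$.

*Proof.* Write the chemical potential as $\mu_0+\delta$, and define

$$
e(\delta)=\inf\langle g-\delta N/2\rangle,\qquad k_j=g_j-\delta N_j/2-e(\delta).
$$

The infimum runs over translation-invariant states of any density. The function $e$ is concave, and $e(0)\ge0$. Equation (7) gives $e(\delta)\le C\nu-\delta\rho_\sigma$ for both $\sigma$. Wherever $e$ is differentiable, concavity therefore implies

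$$
-e'(\delta)\ge\rho_\pi-\frac{C\nu}\delta\quad(\delta>0),\qquad
-e'(\delta)\le\rho_0+\frac{C\nu}{|\delta|}\quad(\delta<0).
$$

We can thus fix $A$, independent of $\nu$, such that $-e'$ lies above $(\rho_0+\rho_\pi)/2$ for $\delta\ge A/2$ and below it for $\delta\le-A/2$. From here on, $|\delta|\le A$.

Let $G_m=\sum_{j=1}^mk_j$ describe an open chain of $m$ bonds. Let $\mathcal E_m$ be its lowest eigenvalue over all particle numbers. Appendix A proves

$$
-C\nu\le\mathcal E_m\le0,\qquad\langle N_1+N_m\rangle\le C\nu,\tag{12}
$$

where the expectation is taken in a lowest eigenstate. Appendix B proves, for large $\nu$, the operator inequality

$$
G_{\ell-1}\ge c\,d(\bar n_\ell)^2-C\nu .\tag{13}
$$

The constants in both estimates are independent of the length and of $\delta$.

*Part (a).* The lowest eigenvalue of $m^{-1}\sum_{j=1}^m(g_j-\delta N_j/2)$ is concave in $\delta$. By Eq. (12) it converges to $e(\delta)$ as $m\to\infty$.

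Let $\delta\in(-A,A)$ be a point where $e$ is differentiable, and choose lowest eigenstates with definite particle number. The slopes of convergent concave functions converge at such a point, so

$$
\frac1m\sum_{j=1}^m\frac{\langle N_j\rangle}2\longrightarrow-e'(\delta).
$$

The end occupations are bounded by Eq. (12), so $\bar n_{m+1}$ has the same limit. Since $\mathcal E_m\le0$, Eq. (13) gives

$$
d\big(-e'(\delta)\big)\le C\sqrt\nu .
$$

The nondecreasing function $-e'$ is therefore confined to two intervals, around $\rho_0$ and $\rho_\pi$. For large $\nu$ they lie on opposite sides of $(\rho_0+\rho_\pi)/2$, and by the choice of $A$ both are visited. Hence $-e'$ jumps from one to the other at some $\delta_c$. We call its one-sided limits $\rho_-$ and $\rho_+$. Legendre duality for the convex function $\varepsilon$ then gives

$$
\varepsilon(\rho)=e(\delta_c)+(\mu_0+\delta_c)\rho-4\alpha^2\nu^2,\qquad\rho_-\le\rho\le\rho_+ .
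$$

*Part (b).* By the last equation, a ground state in this density interval has $\langle k_j\rangle=0$ at $\delta=\delta_c$. Taking the expectation of Eq. (13) gives Eq. (11).

*Part (c).* In a ground state at density $\rho$, Eq. (7) gives $\langle R\rangle^2\le\langle g\rangle\le R_\sigma^2+C\rho$ for both $\sigma$. The definition of $R$ also gives

$$
\langle R\rangle=R_0-\beta\langle N-X\rangle=R_\pi+\beta\langle N+X\rangle .
$$

Therefore

$$
\beta\langle N-X\rangle\le|R_0|+R_0+C\sqrt\rho,\qquad
\beta\langle N+X\rangle\le|R_\pi|-R_\pi+C\sqrt\rho .\tag{14}
$$

The first bound is at most $C\sqrt\rho$ for $\rho\le\rho_-$, and the second is at most $C\sqrt\rho$ for $\rho\ge\rho_+$. Dividing by $\langle N\rangle=2\rho$ completes the proof. ∎

Part (b) shows that the separation is macroscopic. Indeed, $|(x-\rho_0)(\rho_\pi-x)|\le d(x)[d(x)+\rho_\pi-\rho_0]$. Equation (11) then implies

$$
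\langle\bar n_\ell^2\rangle-\rho^2=(\rho-\rho_0)(\rho_\pi-\rho)+O(\nu^{3/2}),\tag{15}
$$

uniformly in $\ell$. On the cancellation line the leading term is $\nu^2\beta^2/(\alpha^2-\beta^2)$. In a homogeneous or periodically ordered phase, the left-hand side would vanish as $\ell\to\infty$. No such phase, insulating or superfluid, can be a ground state there.

The theorem also describes a sweep of $t$ at fixed large $\rho$. Define

$$
t_\pm=(2\rho-1)\tau\pm4\beta^2\rho .\tag{16}
$$

Up to margins of order $\sqrt\rho$, the gas is SSF for $0\le t<t_-$, phase separated for $t_-<t<t_+$, and SF for $t>t_+$. Small $t$ is included because Eq. (14) holds for every $\nu$.

### D. Phase boundaries at large filling

As $\nu\to\infty$, condition (9) becomes $4\tau^2<U(V-U/2)$. For $P=0$, the second condition in (4) is exactly the opposite inequality. Together with Sec. III A, the two theorems therefore cover all couplings apart from the boundary curves, as summarized in Table I.

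**Table I.** Ground state on the cancellation line for $P=0$, fixed $U,V,T$, and sufficiently large integer filling.

| Phase | Couplings | Established in |
|---|---|---|
| Exact insulator CDW$[2\nu,0]$ | $4\tau^2<U(V-U/2)$ | Theorem 1 |
| SF-SSF phase separation | $4\tau^2>U(V-U/2)$ and $4\tau<U/2+V<2U$ | Theorem 2 |
| Collapse | $4\tau>U/2+V$, or $V\ge3U/2$ and $4\tau^2>U(V-U/2)$ | Sec. III A |

In the first region the insulator survives at arbitrarily large $t/U$. In the second, the same interference removes a whole interval of densities from the homogeneous phase diagram.

### E. Longer-range interactions and higher dimensions

Theorem 1 has three extensions. The first two are proved in Appendix C.

*Dipolar tail.* If $Vn_jn_{j+1}$ is replaced by $V\sum_{r\ge1}n_jn_{j+r}/r^3$, Theorem 1 holds with $U$ and $V$ replaced by

$$
U'=U-\big[\tfrac32\zeta(3)-2\ln2\big]V,\qquad V'=V\ln2,\tag{17}
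$$

provided $U'>0$. The MI-CDW transition then lies at $V=2U/[3\zeta(3)]$. Reference [6] derived this value with all hopping set to zero. Wherever the theorem applies, it receives no quantum correction.

*Finite width.* If $V<U/2$ and (8) holds, the gapped Mott phase persists under sufficiently small detuning from the cancellation line, pair tunneling, and next-nearest-neighbor terms. It thus occupies an open region of parameter space.

*Higher dimensions.* On a connected bipartite lattice with coordination number $z$, the bond Hamiltonian is Eq. (3) with $U$ replaced by $2U/z$. The proof of Theorem 1 applies unchanged, and the charge gap is at least $2z\gamma$. The MI-CDW transition lies exactly at $V=U/z$, consistent with the square-lattice result $V/U\simeq0.25$ of Ref. [7].

## V. Conclusions

Destructive interference between single-particle and density-assisted tunneling can separate the normal and staggered fluids in two ways. If repulsion keeps every bond at the cancelling occupation, the ground state is an exact gapped product state. If the energy gained by restoring the hopping dominates, the gas avoids that occupation and separates into two fluids. We have proved both behaviors and located the boundary between them at large filling. In a smooth trap, the first should appear as a density plateau. The second should appear as a density step, with the staggered fluid on the denser side.

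Several questions remain open. Theorem 2 concerns the single-band, nearest-neighbor chain. We have not optimized its threshold filling, and we do not claim that it applies at $\rho=2$. At the fillings it requires, higher bands may matter in an experiment. We have also not determined whether further phases intervene between the end of the insulator and the onset of phase separation.

## Appendix A: Energy of a bond and of an open chain

### 1. A single bond

Define the diagonal operator

$$
\phi_j=\min_\sigma\big[(n_j-\rho_\sigma)^2+(n_{j+1}-\rho_\sigma)^2\big]=\tfrac12\Big[Z^2+\min_\sigma(N-2\rho_\sigma)^2\Big].
$$

Since $Y^2+Z^2\ge N^2-X^2\ge(N-|X|)^2$, we have $g\ge R^2+c(N-|X|)^2$. On a joint eigenvector of $N$ and $X$,

$$
R=(\alpha\pm\beta)(N-2\rho_\sigma)\mp\beta(N-|X|).
$$

Here the upper signs and $\sigma=0$ apply if $X\ge0$, and the lower signs and $\sigma=\pi$ otherwise. Because $\alpha>\beta$, it follows that $g\ge c\min_\sigma(N-2\rho_\sigma)^2$. Averaging this with $g\ge c_ZZ^2$ gives $g\ge c\phi$.

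For $|\delta|\le A$ we have $e(\delta)\le C\nu$. Hence

$$
N_j\le2\rho_\pi+\sqrt{2\phi_j},\qquad k_j\ge c\phi_j-C\nu,\tag{A1}
$$

where the first inequality is used to absorb the term $\delta N_j/2$ in the second. In particular, the energy of $G_m$ diverges with the particle number. A lowest eigenstate $\Phi$ with definite particle number therefore exists.

### 2. Proof of Eq. (12)

Every translation-invariant state gives $\mathcal E_m\le m\langle k\rangle$. Taking the infimum yields $\mathcal E_m\le0$.

For the lower bound, project the two end sites of $\Phi$ onto coherent states $|z\rangle$ and $|z'\rangle$. This leaves a vector $\Phi_{zz'}$ on the interior sites, which is a scalar if $m=1$. Set

$$
\Psi_{zz'}=|z\rangle\otimes\Phi_{zz'}\otimes|z'\rangle .
$$

If this vector is nonzero, normalize it and reflect it repeatedly about its end sites. This produces a state of period $2m$ on the infinite chain. Since $k_j$ is reflection symmetric, each reflected copy has the same energy. The translation average of this state has $\langle k\rangle\ge0$ by the definition of $e(\delta)$. Therefore

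$$
\langle\Psi_{zz'}|G_m|\Psi_{zz'}\rangle\ge0 .
$$

We integrate this inequality over $z$ and $z'$, using the identity behind the substitution of Ref. [16],

$$
\int\frac{d^2z}\pi\,\bar z^{\,r}z^s|z\rangle\langle z|=a^sa^{\dagger r}.
$$

The result is the expectation in $\Phi$ of $G_m$, with normal order replaced by antinormal order at the two end sites. At the left end this replacement adds

$$
Un_1+Vn_2+2\tau X_1+\tfrac12(U-\mu_0-\delta).
$$

The right end adds the mirror image, and there is a further constant $V$ if $m=1$. Consequently,

$$
\mathcal E_m\ge-C\big(\nu+\langle N_1+N_m\rangle\big).\tag{A2}
$$

Removing an end bond leaves a copy of $G_{m-1}$. With $\mathcal E_0=0$, this gives

$$
\langle k_1\rangle,\ \langle k_m\rangle\le\mathcal E_m-\mathcal E_{m-1}.\tag{A3}
$$

Suppose first that $\mathcal E_m\le\mathcal E_{m-1}$. Then Eqs. (A1) and (A3) give $\langle N_1+N_m\rangle\le C\nu$. Equation (A2) gives $\mathcal E_m\ge-C_1\nu$, with $C_1$ independent of $m$.

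If instead $\mathcal E_m>\mathcal E_{m-1}$, the same bound is inherited from $m-1$. By induction it holds for all $m$.

The right-hand side of Eq. (A3) is now always at most $C_1\nu$. Equation (A1) then gives $\langle N_1+N_m\rangle\le C\nu$ for all $m$, which completes Eq. (12).

## Appendix B: Energy of an interface

We prove Eq. (13). Write $G=G_{\ell-1}$, and work in a sector of fixed particle number. This sector is finite dimensional, and $\bar n=\bar n_\ell$ is a number in it.

Choose any bond $j$. Apply Eq. (A1) to this bond, and Eq. (12) to the open chains on its left and right. This gives

$$
G\ge c\phi_j-C\nu,\qquad j=1,\dots,\ell-1.\tag{B1}
$$

Within this appendix we set $\phi_\ell\equiv\phi_1$, so that Eq. (B1) also holds for $j=\ell$.

A configuration of intermediate density contains a bond with large $\phi_j$, but the position of that bond depends on the configuration. We locate it with a smooth partition of unity.

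### 1. Locating the interface

Define the cumulative excess and two sets of weights,

$$
x_j=\sum_{i\le j}(n_i-\bar n),\qquad p_j^\pm=\frac{e^{\pm\kappa x_j}}{\sum_{i=1}^\ell e^{\pm\kappa x_i}},\qquad\kappa=\nu^{-1/2}.
$$

Since $x_\ell=0$, the indices of $x_j$, $p_j^\pm$, and $n_j$ may be read cyclically. Then

$$
p^+_{j+1}=p_j^+e^{\kappa(n_{j+1}-\bar n)},\qquad p^+_{j-1}=p_j^+e^{\kappa(\bar n-n_j)} .
$$

Let $s=\kappa^{-1}\ln4$. If $n_{j+1}>\bar n+s$, then $p_j^+<p_{j+1}^+/4$. These indices thus carry total weight at most $1/4$. The same holds for the indices with $n_j<\bar n-s$. Hence the set

$$
J_+=\{j:\ n_j\ge\bar n-s,\ \ n_{j+1}\le\bar n+s\}
$$

has $p^+$ weight at least $1/2$. In the same way, the set

$$
J_-=\{j:\ n_j\le\bar n+s,\ \ n_{j+1}\ge\bar n-s\}
$$

has $p^-$ weight at least $1/2$.

Put $D=\max(d(\bar n)-s,0)$, and take $j<\ell$ in $J_+$. A well below $\bar n$ is at distance at least $D$ from $n_j$. A well above $\bar n$ is at distance at least $D$ from $n_{j+1}$. Thus $\phi_j\ge D^2$. The same holds for $j<\ell$ in $J_-$, with the two sites exchanged.

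If $\ell$ belongs to both sets, then $|n_1-\bar n|\le s$, so $\phi_\ell=\phi_1\ge D^2$ as well. Otherwise one of the sets omits $\ell$. In either case, $\phi_j\ge D^2$ throughout at least one of the sets. Every configuration therefore satisfies

$$
\sum_{j=1}^\ell(p_j^++p_j^-)\phi_j\ge\frac{D^2}2\ge\frac{d(\bar n)^2}4-\frac{s^2}2 .\tag{B2}
$$

### 2. Localization error

Fix one sign and let $\chi_j=(p_j^\pm)^{1/2}$, so that $\sum_j\chi_j^2=1$. In the Fock basis, the IMS formula [17] is the identity

$$
G=\sum_j\chi_jG\chi_j+W,\qquad W_{nn'}=\tfrac12G_{nn'}\sum_j[\chi_j(n)-\chi_j(n')]^2 .\tag{B3}
$$

An off-diagonal element of $G$ moves one or two bosons across a single bond $i$. This changes $x_i$ by at most $2$ and leaves every other $x_j$ unchanged.

Write $\chi_i=\sin\theta$. As $x_i$ varies, the ratios of the other components stay fixed, so the unit vector $\chi$ moves along a great circle with angle $\theta$. Direct differentiation gives

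$$
\Big|\frac{d\theta}{dx_i}\Big|=\frac\kappa2\sin\theta\cos\theta,\qquad\Big|\frac{d\ln\chi_i}{dx_i}\Big|\le\frac\kappa2 .
$$

Since $\chi_i$ is monotone in $x_i$, it follows that

$$
\sum_j[\chi_j(n)-\chi_j(n')]^2\le\kappa^2\max\{\chi_i(n),\chi_i(n')\}^2\le\kappa^2e^\kappa\chi_i(n)\chi_i(n').
$$

The factors $\chi_i$ on the right make the total error independent of $\ell$.

By Eqs. (3) and (A1), the absolute values of the off-diagonal elements in a row of $k_i$ sum to at most

$$
C(N_i^2+\nu^2)\le C(\phi_i+\nu^2).
$$

For a normalized state $\psi$, we bound each product $|(\chi_i\psi)(n)|\,|(\chi_i\psi)(n')|$ by half the sum of the squares. For $\nu\ge1$ this yields

$$
|\langle W\rangle|\le C\kappa^2\sum_{i<\ell}\langle p_i^\pm(\phi_i+\nu^2)\rangle\le C\nu+\frac C\nu\sum_{i<\ell}\langle p_i^\pm\phi_i\rangle .
$$

Now apply Eq. (B1), with index $j$, to the $j$th term of Eq. (B3). For large $\nu$ the last sum above is absorbed, and we obtain

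$$
G\ge c\sum_{j=1}^\ell p_j^\pm\phi_j-C\nu .
$$

Averaging over the two signs and using Eq. (B2), where $s^2=\nu\ln^24$, proves Eq. (13).

## Appendix C: Dipolar tail and stability of the Mott phase

### 1. Dipolar tail

We sum the tail periodically on the ring. Up to a constant and terms linear in the total particle number, the density interaction is

$$
\frac12\sum_q\tilde V(q)|\delta n_q|^2,\qquad\tilde V(q)=U+2V\sum_{r\ge1}\frac{\cos qr}{r^3},
$$

where $\delta n_q$ is the unitary Fourier transform of $n_j-\nu$.

We use $r^{-3}=\frac12\int_0^1x^{r-1}\ln^2x\,dx$ together with

$$
\sum_{r\ge1}x^{r-1}[\cos qr-(-1)^r]=\frac{(1-x)(1+\cos q)}{(1+x)(1-2x\cos q+x^2)}\ge\frac{1-x}{(1+x)^3}(1+\cos q).
$$

Two integrations by parts give $\frac12\int_0^1(1-x)(1+x)^{-3}\ln^2x\,dx=\ln2$. Since $\tilde V(\pi)=U-\frac32\zeta(3)V$, we obtain

$$
\tilde V(q)\ge U'+2V'\cos q,
$$

with equality at $q=\pi$.

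The Hamiltonian is therefore the nearest-neighbor model with the couplings (17), plus a nonnegative diagonal remainder. The states of Theorem 1 have $\delta n_q=0$ for $q\ne\pi$, so the remainder annihilates them. They remain the ground states, and Eq. (10) still holds.

### 2. Stability

We use Theorem 2 of Yarotsky [19], which allows infinite-dimensional sites and unbounded terms. Let $D_x$ be the translates of a finite-range operator that is diagonal in a product basis. Assume that, on its support, $D_x$ annihilates a given uniform basis state and is at least $1$ on the orthogonal complement. For every $\theta\in(0,1)$ there is then an $\eta>0$, depending only on $\theta$, the range, and the dimension, with the following property. If translation-invariant terms on the same supports satisfy

$$
\pm F_x\le\theta D_x,\qquad\|F_x'\|\le\eta,
$$

then $\sum_x(D_x+F_x+F_x')$ has a unique ground state on periodic lattices, with a gap bounded below independently of the size.

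For $b<0$ and under (8), the shifted bond Hamiltonian is $D_j+\tau Q_jX_j$, where

$$
D_j=uQ_j^2+\frac{|b|}4Z_j^2+\tau Q_j .
$$

Because $u>\tau$, this operator vanishes only on $|\nu,\nu\rangle$ and grows quadratically with the occupations. The proof of Theorem 1 shows that $D_j-\tau|Q_j|N_j\ge\gamma|Q_j|$. As $Q_j\to\infty$, the ratio $\tau|Q_j|N_j/D_j$ is asymptotically at most $\tau/u<1$. Hence $\pm\tau Q_jX_j\le\theta D_j$ for some $\theta<1$.

Now add the translates of $\lambda B$, where $B$ is a finite-range, Hermitian, number-conserving polynomial of degree at most four. Average $D_j$ and $\tau Q_jX_j$ over the bonds of an interval containing the support of $B$. Rescale the energy so that the averaged operator $D$ has gap $1$, and let $\Pi$ project onto the complement of the local Mott state.

Quadratic growth gives $\pm\Pi B\Pi\le KD$ for some constant $K$, while $B-\Pi B\Pi$ is bounded. For small $|\lambda|$ we have $\theta+K|\lambda|<1$ and $|\lambda|\,\|B-\Pi B\Pi\|\le\eta$, so Yarotsky's theorem applies on the whole Fock space. The particle number of the unique ground state is an integer that depends continuously on $\lambda$. It therefore remains $\nu L$, and the charge gap stays open.

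## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] S. Baier, M. J. Mark, D. Petter, K. Aikawa, L. Chomaz, Z. Cai, M. Baranov, P. Zoller, and F. Ferlaino, Science **352**, 201 (2016).

[3] T. Chanda, L. Barbiero, M. Lewenstein, M. J. Mark, and J. Zakrzewski, arXiv:2405.07775.

[4] T. Sowiński, O. Dutta, P. Hauke, L. Tagliacozzo, and M. Lewenstein, Phys. Rev. Lett. **108**, 115301 (2012).

[5] D. Johnstone, N. Westerberg, C. W. Duncan, and P. Öhberg, Phys. Rev. A **100**, 043614 (2019).

[6] R. Kraus, K. Biedroń, J. Zakrzewski, and G. Morigi, *Superfluid phases induced by the dipolar interactions*, arXiv:2002.02142.

[7] K. Suthar, R. Kraus, H. Sable, D. Angom, G. Morigi, and J. Zakrzewski, arXiv:2008.00870.

[8] R. Kraus, T. Chanda, J. Zakrzewski, and G. Morigi, arXiv:2112.10386.

[9] K. Suthar and K.-K. Ng, arXiv:2211.04821.

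[10] K. P. Schmidt, J. Dorier, A. Läuchli, and F. Mila, Phys. Rev. B **74**, 174508 (2006).

[11] M. Maik, P. Hauke, O. Dutta, M. Lewenstein, and J. Zakrzewski, New J. Phys. **15**, 113041 (2013).

[12] G. G. Batrouni, V. G. Rousseau, R. T. Scalettar, and B. Grémaud, arXiv:1405.5382; K. Kottmann, A. Haller, A. Acín, G. E. Astrakharchik, and M. Lewenstein, arXiv:2106.05893.

[13] R. Strack and D. Vollhardt, Phys. Rev. Lett. **70**, 2637 (1993).

[14] J. de Boer and A. Schadschneider, Phys. Rev. Lett. **75**, 4298 (1995).

[15] Z. Han and S. A. Kivelson, arXiv:2408.15319.

[16] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[17] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Sec. 3.1.

[18] M. Biskup, L. Chayes, and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[19] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); arXiv:math-ph/0412040.
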